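\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{\Large\textbf{WHICH SMALL SETS FORCE THE UNION-CLOSED CONJECTURE?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Union-Closed Conjecture is equivalent to its special case for families containing a set of size 3. More generally, for every finite configuration of sets, either the configuration forces one of its own points to lie in at least half of the sets, or the conjecture for families containing it is as hard as the whole conjecture.

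We determine which alternative holds for every family of 3-sets, and for every family in which any two sets share at most one point. For example, if such a family is $k$-uniform and $D$-regular, the first alternative holds exactly when $D(k-1)\geq 2^{k-1}-1$. We also prove the conjecture for every doubly transitive family on $n$ points that has a nonempty member of size at most $1+\log_2 n$.
\end{abstract}

\section{Introduction}

All sets and families in this paper are finite. A family $\F$ is {\em union-closed} if $A\cup B\in\F$ whenever $A,B\in\F$. The {\em frequency} $\gamma_x$ of a point $x$ is the proportion of the members of $\F$ that contain $x$. Frankl's Union-Closed Conjecture asserts that every union-closed family with a nonempty member has a point of frequency at least $1/2$. Gilmer \cite{gilmer} proved this with a positive constant in place of $1/2$, and his method has since been pushed to about $0.3829$ (see \cite{jiang}). The survey \cite{bs} describes the earlier history.

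One of the oldest approaches is to exploit small members of $\F$. A member of size 1 or 2 always contains a point of frequency at least $1/2$. A member of size 3 need not, as Sarvate and Renaud showed (see \cite{bs}). Ellis, Ivan and Leader \cite{eil} showed that all the frequencies in the smallest member can even be arbitrarily small, and they drew attention to how hard the conjecture can be to verify for families that contain 3-sets. So which collections of small sets are actually of use?

A nonempty family $\A$, with $V=\bigcup\A$, is {\em Frankl-complete}, or {\em FC}, if in every union-closed family containing $\A$ some point of $V$ has frequency at least $1/2$. Our first result says that a configuration that is not FC does not make the conjecture any easier.

\begin{theorem}\label{thm:equiv}
Suppose that $\A$ is not FC, and let $K$ be a positive integer. If the Union-Closed Conjecture is false, then it has a counterexample $\F\supset\A$ in which every member of size at most $K$ is a union of members of $\A$.
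\end{theorem}

In particular, the conjecture is equivalent to its restriction to families whose unique smallest member has size 3.

This leaves the problem of deciding which families are FC. Poonen \cite{poonen} characterised them by a system of linear inequalities, with one inequality for each union-closed family on $V$ that is closed under taking unions with members of $\A$. The system is very large, and the subsequent work of Vaughan \cite{vaughan}, Morris \cite{morris}, Pulaj \cite{pulaj} and others has concentrated on small configurations, often with the help of a computer. Mari\'c, Vu\v{c}kovi\'c and \v{Z}ivkovi\'c \cite{mvz} classified the FC families on six points.

We solve the problem for two classes of families, with no restriction on the number of points. A family is {\em linear} if any two of its members share at most one point. Given weights $(w_x)$, we write $w(T)=\sum_{x\in T}w_x$.

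\begin{theorem}\label{thm:linear}
A linear family $\A$ of sets of size at least 2 is FC if and only if there are weights $w_x\geq0$ $(x\in V)$, not all zero, such that
\begin{equation}\label{eq:crit}
w_x\ \leq\ \sum_{S\in\A:\ x\in S}\ \ \min_{\emptyset\neq T\subset S\setminus\{x\}}\frac{w(T)}{2^{|T|}-1}\qquad\text{for all }x\in V.
\end{equation}
In particular, a linear family of $k$-sets $(k\geq2)$ in which every point lies in exactly $D$ members is FC if and only if $D(k-1)\geq2^{k-1}-1$.
\end{theorem}

Thus a Steiner system $S(2,k,n)$ is FC if and only if $n\geq2^{k-1}$, and a projective plane is FC if and only if its order is at most 4.

For 3-sets we can drop linearity, and the answer is a short list. The {\em components} of a family are its connected components as a hypergraph.

\begin{theorem}\label{thm:triples}
A family of 3-sets fails to be FC if and only if each of its components is isomorphic to a subfamily of
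$$\mathcal P=\{123,\ 345,\ 567,\ 789\}\qquad\text{or}\qquad\mathcal Q=\{234,\ 235,\ 567,\ 789\}.$$
\end{theorem}

There are seven such components up to isomorphism. By Theorem \ref{thm:equiv}, if the conjecture has counterexamples, then this describes exactly what their 3-sets can look like. Each of the seven components has at least twice as many points as sets, so any $\lfloor n/2\rfloor+1$ triples on $n$ points form an FC family. This was conjectured by Morris \cite{morris} and proved, with computer assistance, by Pulaj \cite{pulaj}.

Our sufficient condition also applies to larger sets with larger overlaps.

\begin{corollary}\label{cor}
Let $k\geq2$ and $\Delta\geq 1$. Let $\A$ be a family of $k$-sets such that each point of $V$ lies in at least $D$ members and each pair of points lies in at most $\Delta$ members. If $D(k-1)\geq\Delta(2^{k-1}-1)$, then in every union-closed family containing $\A$ the points of $V$ have average frequency at least $1/2$. In particular, the Union-Closed Conjecture holds for
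\begin{enumerate}
\item[(a)] every union-closed family on $n$ points that has a doubly transitive automorphism group and a nonempty member of size at most $1+\log_2n$;
\item[(b)] every union-closed family on $\mathbb Z_n^d$ that contains all the translates of the $d$ axis-parallel copies of a $k$-set $R\subset\mathbb Z_n$, provided that $d(k-1)\geq2^{k-1}-1$.
\end{enumerate}
\end{corollary}

The case $k=3$, $d=2$ of (b) covers the question at the end of \cite{eil}. That question was answered by Pulaj and Wood \cite{pw}, using the result of \cite{pulaj}; the proof here needs no computer. We do not settle the conjecture itself, nor do we improve the known constant for general families.

\section{Proof of the equivalence}

The idea of combining many families by means of extra points goes back to Poonen \cite{poonen}. In his construction the extra points are very frequent. We shall use a counterexample to keep their frequencies below $1/2$.

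\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Since $\A$ is not FC, there is a union-closed family $\cG\supset\A$ in which every point of $V$ has frequency less than $1/2$. Write its ground-set as a disjoint union $V\cup W$.

Let $\cC_0$ be a counterexample to the conjecture, with largest frequency $p<1/2$. Let $\cC$ be the product of $t$ copies of $\cC_0$ on disjoint ground-sets, and let $Y$ be the ground-set of $\cC$. Then $\cC$ is union-closed, its frequencies are at most $p$, and we have $|\cC|\geq2^t$ and $|Y|\geq t$. Fix a positive integer $s$ with $2sp<s-1$, and put
$$r=5s,\qquad N=2r+s-1.$$
We shall let $t\to\infty$, keeping $\cG$, $r$ and $s$ fixed.

Our ground-set is the disjoint union of $V$, of copies $W_1,\dots,W_N$ of $W$, and of one copy $Y_{I,J}$ of $Y$ for each pair of disjoint sets $I,J\subset[N]$ with $|I|=r$ and $|J|=s$. We call the sets $Y_{I,J}$ {\em blocks}. For $i\in[N]$, let $\F_i$ consist of all sets $A$ such that
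\begin{itemize}
\item $A\cap(V\cup W_i)$ belongs to the copy of $\cG$ on $V\cup W_i$, and $A\cap W_j=\emptyset$ for $j\neq i$;
\item $A\cap Y_{I,J}$ is the whole block if $i\in I$, belongs to the copy of $\cC$ on that block if $i\in J$, and is empty otherwise.
\end{itemize}
Each $\F_i$ is union-closed, and is closed under taking unions with members of $\A$. Its size is $|\cG||\cC|^b$, where $b$ is the number of blocks with $i\in J$; this number does not depend on $i$ or $t$. The families $\F_i$ are disjoint, because for $i\neq j$ some block has $j\in I$ and $i\notin I\cup J$.

Let $\F$ be the smallest union-closed family containing $\A$ and all the $\F_i$. We claim that almost all members of $\F$ lie in $\F_1\cup\dots\cup\F_N$. Any other member is either a subset of $V$, or is of the form $\bigcup_{i\in\Sigma}A_i$, where $A_i\in\F_i$ and $|\Sigma|\geq2$. Fix such a set $\Sigma$, and call a block {\em undecided} if $I\cap\Sigma=\emptyset$ and $J\cap\Sigma\neq\emptyset$. The union meets each undecided block in a member of the copy of $\cC$, and its intersection with every other block is determined by $\Sigma$.

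Among the blocks with $i\in J$, the set $I$ is uniformly distributed over the $r$-subsets of $[N]\setminus\{i\}$. Put
$$\theta=\frac{N-1-r}{N-1}\leq\frac6{11}.$$
If $|\Sigma|=2$, then by inclusion-exclusion the number of undecided blocks is
$$b\left(2\theta-\frac{s-1}{N-1}\right)=b\,\frac{N-2}{N-1}<b.$$
If $|\Sigma|=q\geq3$, it is at most $q\theta^{q-1}b\leq3(6/11)^2b<b$. So there are always at most $b-1$ undecided blocks. Hence the number of members of $\F$ outside $\F_1\cup\dots\cup\F_N$ is at most
$$2^{|V|}+2^N\,2^{|V|+N|W|}\,|\cC|^{b-1}=o(|\cC|^b),$$
which proves the claim.

It follows that the frequency of any point in $\F$ is within $o(1)$ of the average of its frequencies in $\F_1,\dots,\F_N$, uniformly over all points. For a point of $V$, this average is its frequency in $\cG$. For a point of some $W_i$, it is at most $1/N$. For a point of a block, it is at most
$$\frac{r+sp}{N}<\frac{2r+s-1}{2N}=\frac12.$$
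All these bounds are less than $1/2$ and independent of $t$, so $\F$ is a counterexample when $t$ is large. Finally, any member of $\F$ that is not a union of members of $\A$ contains a whole block, and so has size greater than $K$ once $t>K$.
\end{proof}

\section{Proof of the criterion}

For a nonnegative function $u$ on a nonempty set $P$, define
$$\beta(u)=\min_{\emptyset\neq T\subset P}\frac{u(T)}{2^{|T|}-1},\qquad\text{where }u(T)=\sum_{y\in T}u(y).$$
We begin with a standard fact about permutohedra, essentially due to Rado \cite{rado}.

\begin{lemma}\label{lem:order}
There is a random ordering of $P$ such that, for each $y\in P$, the position $j(y)\in\{1,\dots,|P|\}$ of $y$ satisfies $\beta(u)\,\mathbb E\,2^{j(y)-1}\leq u(y)$.
\end{lemma}

\begin{proof}
By the minimax theorem, it is enough to find, for each nonnegative function $c$ on $P$, one ordering with $\beta(u)\sum_yc(y)2^{j(y)-1}\leq\sum_yc(y)u(y)$. List $P$ as $y_1,\dots,y_m$ so that the numbers $c_j=c(y_j)$ are non-increasing, and put $c_{m+1}=0$. Then
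$$\beta(u)\sum_{j=1}^mc_j2^{j-1}=\sum_{j=1}^m(c_j-c_{j+1})\,\beta(u)(2^j-1)\leq\sum_{j=1}^m(c_j-c_{j+1})\,u(\{y_1,\dots,y_j\})=\sum_{j=1}^mc_ju(y_j),$$
as required.
\end{proof}

The next lemma is our sufficient condition. It does not assume that $\A$ is linear.

\begin{lemma}\label{lem:main}
Let $\A$ be a family of sets of size at least 2, and let $w_x\geq0$ for $x\in V$. For each $S\in\A$ and $x\in S$, let $u_{S,x}$ be a nonnegative function on $S\setminus\{x\}$. Suppose that
\begin{enumerate}
\item[(i)] $\sum_{S\ni x,y}u_{S,x}(y)\leq w_y$ for all distinct $x,y\in V$;
\item[(ii)] $\sum_{S\ni x}\beta(u_{S,x})\geq w_x$ for all $x\in V$.
\end{enumerate}
Then every union-closed family $\F\supset\A$ satisfies $\sum_{x\in V}w_x(\gamma_x-1/2)\geq0$.
\end{lemma}

\begin{proof}
For $x\in V$, call $(A,x)$ an {\em up-pair} if $A\in\F$ and $A\cup\{x\}\notin\F$. For $y\in V$, call $(B,y)$ a {\em down-pair} if $B\in\F$ and $B\setminus\{y\}\notin\F$. Let $n_x^+$ and $n_x^-$ be the numbers of up-pairs and down-pairs whose second entry is $x$. (Up to normalisation, these are the positive and negative influences used by Karpas \cite{karpas}.) Cancelling the members of $\F$ that differ only in $x$ gives
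\begin{equation}\label{eq:freq}
(2\gamma_x-1)|\F|=n_x^--n_x^+.
\end{equation}
We shall send mass from up-pairs to down-pairs, so that each up-pair $(A,x)$ sends at least $w_x$ and each down-pair $(B,y)$ receives at most $w_y$. By \eqref{eq:freq}, this will prove the lemma.

If a set $H$ contains a member of $\F$, then it contains a largest one, which we denote by $H^\circ$. For a down-pair $(B,y)$ such that $B\setminus\{y\}$ contains a member of $\F$, put
$$Z(B,y)=(B\setminus\{y\})\setminus(B\setminus\{y\})^\circ.$$

Fix $S\in\A$, a point $x\in S$, and an ordering $y_1,\dots,y_m$ of $S\setminus\{x\}$. Given an up-pair $(A,x)$, let
$$H_j=A\cup\{x,y_1,\dots,y_j\}\qquad(0\leq j\leq m).$$
We have $H_0^\circ=A$, which omits $x$, and $H_m^\circ=A\cup S$, which contains $x$. Let $j\geq1$ be least such that $x\in H_j^\circ$, and put $B=H_j^\circ$.

By the choice of $j$, no member of $\F$ inside $H_{j-1}$ contains $x$. It follows that $y_j\in B\setminus A$, that $(B,y_j)$ is a down-pair, and that $x$ belongs to $Z=Z(B,y_j)$. We call $(B,y_j)$ the {\em target} of $(A,x)$. Since $A\subset(B\setminus\{y_j\})^\circ$, the set $Z$ is disjoint from $A$, and so
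$$Z\setminus\{x\}\subset\{y_1,\dots,y_{j-1}\}.$$

How many up-pairs $(A,x)$ can have the same target $(B,y_j)$? The target determines $j$ and $Z$. The set $A$ agrees with $B$ outside $\{x,y_1,\dots,y_j\}$, and it is disjoint from $Z\cup\{y_j\}$. So $A$ is determined by its intersection with $\{y_1,\dots,y_{j-1}\}\setminus Z$, and the number of possibilities is at most
\begin{equation}\label{eq:cong}
2^{j-1}\cdot2^{1-|Z|}.
\end{equation}

Now, for each $S$ and each $x\in S$, apply Lemma \ref{lem:order} to $u_{S,x}$. Each up-pair $(A,x)$ sends mass $\beta(u_{S,x})$ by way of $S$, dividing it among its targets for the various orderings according to their probabilities. By (ii), it sends at least $w_x$ in total.

Consider a down-pair $(B,y)$ that receives some mass, and write $Z=Z(B,y)$. It receives mass only from up-pairs $(A,x)$ with $x\in Z$. By \eqref{eq:cong}, Lemma \ref{lem:order} and (i), each such $x$ contributes at most
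$$2^{1-|Z|}\sum_{S\ni x,y}u_{S,x}(y)\leq2^{1-|Z|}w_y.$$
The total received is therefore at most $|Z|\,2^{1-|Z|}w_y\leq w_y$.
\end{proof}

In the other direction we use one half of Poonen's theorem \cite{poonen}: {\em if $\A$ is FC, then there are weights $w_x\geq0$ $(x\in V)$, not all zero, such that $\sum_xw_x(\gamma_x-1/2)\geq0$ for every union-closed family of subsets of $V$ that contains $\A\cup\{\emptyset\}$.} We call these {\em Poonen weights}.

We apply this to the following families, which slightly generalise those used by Morris \cite{morris}. Fix $x\in V$. For each $S\in\A$ containing $x$, choose a nonempty set $T_S\subset S\setminus\{x\}$, and let
\begin{equation}\label{eq:test}
\B=\{B\subset V:\ x\notin B,\text{ or }T_S\subset B\text{ for some }S\}.
\end{equation}
This family is union-closed and contains $\A\cup\{\emptyset\}$. It has $n_x^-=0$, and $n_y^+=0$ for $y\neq x$. Also, $n_x^+$ is the (positive) number of subsets of $V\setminus\{x\}$ containing no $T_S$.

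Suppose that the sets $T_S$ are pairwise disjoint. For $y\in T_S$, the pair $(B,y)$ is a down-pair exactly when $B$ contains $x$ and $T_S$ but none of the other chosen sets. Thus $n_y^-=n_x^+/(2^{|T_S|}-1)$, while $n_y^-=0$ if $y$ lies in none of the chosen sets. By \eqref{eq:freq}, Poonen weights must then satisfy
\begin{equation}\label{eq:nec}
w_x\leq\sum_{S\ni x}\frac{w(T_S)}{2^{|T_S|}-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose that \eqref{eq:crit} holds. We apply Lemma \ref{lem:main} with $u_{S,x}(y)=w_y$. Condition (i) holds by linearity, and (ii) is \eqref{eq:crit}, so $\A$ is FC. Conversely, if $\A$ is FC, take Poonen weights and choose each $T_S$ to attain the minimum in \eqref{eq:crit}. These sets are disjoint by linearity, so \eqref{eq:nec} gives \eqref{eq:crit}.

Now let $\A$ be $k$-uniform and $D$-regular. Since $t/(2^t-1)$ decreases with $t$, constant weights satisfy \eqref{eq:crit} when $D(k-1)\geq2^{k-1}-1$. On the other hand, applying \eqref{eq:crit} at a point $x$ of largest weight gives $w_x\leq D(k-1)w_x/(2^{k-1}-1)$.
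\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first statement, apply Lemma \ref{lem:main} with $w_x=1$ and $u_{S,x}(y)=1/\Delta$.

In (a) we may assume that the given member has size $k\geq2$. Its orbit covers every point the same number $D$ of times and every pair the same number $\Delta$ of times. Hence $D(k-1)=\Delta(n-1)\geq\Delta(2^{k-1}-1)$.

In (b), let $\Delta$ be the number of distinct translates in a given direction that pass through a given point. Each point lies in $d\Delta$ translates. Each pair lies on at most one axis-parallel line, and so in at most $\Delta$ translates.
\end{proof}

\section{Families of 3-sets}

We shall use Vaughan's theorem \cite{vaughan} that any three distinct 3-sets with a common point form an FC family.

\begin{proof}[Proof of Theorem \ref{thm:triples}]
A family with an FC subfamily is FC. If no component of a family is FC, then neither is the family, as we see by taking the product of witnessing families on disjoint ground-sets. So it is enough to show that $\mathcal P$ and $\mathcal Q$ are not FC, and that every connected family of 3-sets that embeds in neither of them is FC.

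Suppose that $w$ is a system of Poonen weights for $\mathcal P$ or $\mathcal Q$. We use \eqref{eq:nec} with $T_S=S\setminus\{x\}$. At the points 8 and 9 it gives $w_8+w_9\leq w_7$. At 7 it then gives $2w_7\leq w_5+w_6$, and at 6 it gives $3w_6\leq w_5+w_7$. Adding four times the former to three times the latter, we obtain
$$w_6+w_7\leq\tfrac75w_5.$$
In $\mathcal P$, symmetry gives $w_3+w_4\leq\frac75w_5$ too. Hence \eqref{eq:nec} at the point 5 yields $3w_5\leq\frac{14}5w_5$.

In $\mathcal Q$, consider the family \eqref{eq:test} with $x=2$ and chosen sets $\{3,4\}$ and $\{3,5\}$. Here $n_2^+:n_3^-:n_4^-:n_5^-=5:3:1:1$, so $5w_2\leq3w_3+w_4+w_5$. Adding the same inequality with 2 and 3 interchanged, we get $w_2+w_3\leq w_4+w_5$. Since \eqref{eq:nec} gives $3w_4\leq w_2+w_3$, it follows that $w_2+w_3\leq\frac32w_5$. Hence \eqref{eq:nec} at the point 5 yields $3w_5\leq(\frac32+\frac75)w_5$.

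In both cases $w_5=0$, and the inequalities above then force all the weights to vanish. So neither family is FC.

Now let $\A$ be a connected family of 3-sets. By Vaughan's theorem, we may assume that each point lies in at most two members. A {\em double} is a pair of members $abc$, $abd$ that share two points. The points $a$ and $b$ then lie in no other member, so no member belongs to two doubles.

We shall apply Lemma \ref{lem:main} to a subfamily of $\A$. For each double $abc$, $abd$ in the subfamily we take $w_a=w_b=(w_c+w_d)/2$, and
$$u_{abc,a}(b)=u_{abc,b}(a)=w_c/2,\qquad u_{abd,a}(b)=u_{abd,b}(a)=w_d/2.$$
In all other cases we take $u_{S,x}(y)=w_y$. Then (i) holds. We say that $S$ {\em supplies} $\beta(u_{S,x})$ to $x$. If the two values of $u_{S,x}$ are $u$ and $v$, this supply is $\min\{u,v,(u+v)/3\}$. In particular, a double supplies exactly $w_a=w_b$ to each of $a$ and $b$, and it supplies $(w_c+w_d)/3$ to each of $c$ and $d$.

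Our subfamilies will be assembled from the parts in the table below. Each part has some designated points, its {\em ends}, of weight 60, and each end will be shared by exactly two parts. By the formula above, every other point of a part is supplied with exactly its own weight. A {\em tail} is a pair of members $xpq$, $qrs$, with the single end $x$.

\begin{center}
\begin{tabular}{l|l|c}
part & weights of the other points & supply to each end\\ \hline
triple with three ends & none & $40$\\
triple with two ends & $40$ & $100/3$\\
triple with one end & $30,\ 30$ & $20$\\
double with ends $c,d$ & $w_a=w_b=60$ & $40$\\
double with end $c$ & $w_a=w_b=45,\ w_d=30$ & $30$\\
tail & $w_p=36,\ w_q=48,\ w_r=w_s=24$ & $28$
\end{tabular}
\end{center}

\noindent So (ii) holds, and $\A$ is FC, provided that the two supplies at each end add up to at least 60.

Form a multigraph $\Gamma$ whose vertices are the doubles of $\A$ and the members of $\A$ in no double, with one edge for each point shared by two of them. It is connected, triples have degree at most 3, and doubles have degree at most 2.

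If $\Gamma$ has a cycle, possibly of length 2, then we keep the vertices of a shortest cycle. Each has two ends, and each supply is at least $100/3$. So we may assume that $\Gamma$ is a tree.

If $\Gamma$ has a triple of degree 3 or a double of degree 2, then we keep it, together with the triple of each neighbour that meets it. Each end is supplied with $40+20$. So we may assume that $\Gamma$ is a path in which only the first and last vertices can be doubles.

If there are two doubles, then we keep the whole path, and each supply is at least 30. If there is one double and at least three further triples, then we keep the double, the next triple, and the following two triples as a tail. The two ends are supplied with $30+100/3$ and $100/3+28$. If there is no double and there are at least five triples, then we keep five consecutive triples, regarded as a middle triple with a tail on each side. Both ends are supplied with $100/3+28$.

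In all these cases $\A$ is FC. In the remaining cases $\A$ embeds in $\mathcal P$ or $\mathcal Q$.
\end{proof}

\section{An open problem}

Theorem \ref{thm:equiv} shows that a 3-set alone is of no help, but the counterexamples it produces are far from transitive. If a union-closed family has a transitive automorphism group, then every point lies in the same number of its 3-sets. When this number is at least 2, the conjecture holds, by Theorem \ref{thm:triples} or by \cite{pw}. We have not been able to handle the case where it is 1.

\begin{question}
Let $\F$ be a union-closed family with a transitive automorphism group, whose members of size 3 partition the ground-set. Must $\F$ satisfy the Union-Closed Conjecture?
\end{question}

A family of disjoint 3-sets is not FC, so a proof would have to use the symmetry, or at least the fact that there are no points outside these sets.

\end{document}
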